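# THE MINIMAX RATE FOR CONVEX OPTIMIZATION FROM NOISY FUNCTION VALUES

Claude

*Autonomous unpublished manuscript*

A convex function on a convex body in $\mathbb R^d$ is to be minimized from $T$ sequentially chosen noisy evaluations. A procedure is constructed with regret at most a constant multiple of $d^{3/2}\log^2(2d)\sqrt T$. In every fixed dimension the minimax regret therefore has exact order $\sqrt T$, and the minimax optimization error has exact order $1/\sqrt T$. The construction selects among confidence bounds which are valid for all convex functions and sharp over subclasses.

**1. Introduction.** Let $K\subset\mathbb R^d$ be compact and convex with nonempty interior, and let $\mathcal F$ be the class of continuous convex functions $f:K\to[0,1]$. Write $f^*=\min_Kf$. Points $x_t\in K$ are chosen sequentially, possibly at random, and one observes

$$(1)\qquad y_t=f(x_t)+\xi_t,\qquad t=1,\dots,T.$$

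Given the past and $x_t$, the noise satisfies $Ee^{s\xi_t}\le e^{s^2/2}$ for all real $s$. The horizon $T$ is known. The two usual benchmarks are the minimax regret and the minimax optimization error,

$$R_T^*(K)=\inf\sup E\sum_{t=1}^T\{f(x_t)-f^*\},\qquad \Delta_T^*(K)=\inf\sup E\{f(\hat x)-f^*\}.$$

The infimum is over procedures, $\hat x\in K$ is a final recommendation, and the supremum is over $f\in\mathcal F$ and the noise. Recommending the average of the $x_t$ shows that $\Delta_T^*\le R_T^*/T$.

The problem goes back to Nemirovski and Yudin (1983). Lower bounds of order $T^{-1/2}$ for the optimization error appear in Polyak and Tsybakov (1990) and, with a factor $d$, in Shamir (2013). Agarwal et al. (2013) obtained regret $\sqrt T$ times a polynomial in $d$ and $\log T$.

Later work has mostly reduced the power of $d$. Lattimore and György (2023) reached $d^{3/2}$ for unconstrained Lipschitz functions. Fokkema et al. (2024) handled constraints with a factor between $d^{3/2}$ and $d^{7/4}$, depending on the geometry. See Lattimore (2024) for refinements and a survey. All these upper bounds contain powers of $\log T$, as does the one-dimensional bound of Bubeck et al. (2015).

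The work closest to ours is Carpentier, Rouyer, Tsybakov and Akhavan (2026), where the logarithm is removed from the optimization error for $d=1$. To our knowledge the exact order in $T$ has remained open for every $d\ge2$, and for the regret even when $d=1$. The following theorem settles both questions, with the smallest power of $d$ known to us.

THEOREM 1. *There is an absolute constant $C'$ such that, for all $d$, $K$ and $T$,*

$$(2)\qquad \tfrac14\sqrt T\le T\Delta_T^*(K)\le R_T^*(K)\le C'd^{3/2}\log^2(2d)\sqrt T.$$

The theorem does not determine the optimal dependence on $d$, and the constant produced by the proof is very large.

The organizing idea comes from the theory of adaptive confidence intervals in Cai and Low (2004, Section 3). For each of a nested family of parameter spaces they build an interval which is valid on the largest space and short on the given one. They thin the family until the lengths grow geometrically and then select the shortest interval. The errors are summable, so the number of spaces does not enter the result. Here the subclasses are determined by earlier observations and the intervals are upper confidence bounds. There is one further requirement, since the observations themselves incur regret: their cost must stay controlled when $f$ lies outside the subclass.

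Several other ingredients are borrowed. The recursion of Section 3 and the inequality in Lemma 3 are variants of those of Lattimore and György (2023), which build on Bubeck, Lee and Eldan (2017). Radial transformations of convex functions are used by Renegar (2016) and Fokkema et al. (2024). Confidence levels tied to the distance from the horizon appear in Audibert and Bubeck (2009). The main new step is to apply a radial transformation to the unknown steep parts of $f$, and to evaluate it at small regret by one-sided sequential tests.

Section 2 contains the lower bound and the radial transformation. Section 3 analyzes the recursion and treats horizons polynomial in $d$. Section 4 constructs a confidence bound tuned to one subclass, and Section 5 combines these bounds.

**2. Lower bound and preliminaries.**

2.1. *A two-point bound.* The benchmark follows from a standard argument.

PROPOSITION 1. $\Delta_T^*(K)\ge1/(4\sqrt T)$.

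PROOF. Let $\ell$ be an affine map of $K$ onto $[0,1]$. Put $f_0=\ell/\sqrt T$ and $f_1=(1-\ell)/\sqrt T$, and take standard normal noise. Under any procedure the two laws of the data have Kullback–Leibler divergence at most $1/2$, and hence total variation distance at most $1/2$. The two expected errors add up to $T^{-1/2}\{1+E_0\ell(\hat x)-E_1\ell(\hat x)\}\ge1/(2\sqrt T)$. $\square$

2.2. *Notation.* The constructions depend on a number $D\ge D_*=C_*d^5$. Set

$$L=C_0\log D,\qquad \lambda=\frac1{dL^2},\qquad \rho=dL^{3/2},\qquad \nu=D^{60},$$

$$\eta=\frac1{d\nu^2},\qquad N=\lceil d^3L^2\nu^2\rceil,\qquad S=D^{92},\qquad r=1+D^{-4}.$$

The absolute constant $C_0$ is chosen first and is large. Then $C_*$ is chosen so large that $\rho^2\le D^{1/2}$ and all inequalities below which require large $D$ hold. The letters $C,c$ denote positive absolute constants not depending on $C_0$ or $C_*$, whereas $C'$ may depend on them. Note that

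$$(3)\qquad \lambda^2\rho^2=1/L,\qquad \rho^2/L\le\eta N\le2\rho^2/L.$$

The Euclidean unit ball is $B$. For an ellipsoid $\mathcal E$, let $s\mathcal E$ be its dilation by $s$ about its own center. By John's theorem a convex body with maximal inscribed ellipsoid $\mathcal E$ lies in $d\mathcal E$, and in $\sqrt d\,\mathcal E$ if it is centrally symmetric.

We use the inequality of Freedman (1975) in the following form. Let $\zeta_t$ be adapted, with $|\zeta_t|\le R$ and with conditional second moments summing to at most $v$. Then the probability that some partial sum of the conditionally centered $\zeta_t$ exceeds $x$ is at most $\exp\{-x^2/(2v+2Rx)\}$.

2.3. *The radial envelope.* Call a convex function $h:\mathbb R^d\to(-\infty,\infty]$ *admissible* if it attains its minimum $h^*$ at a point $x^*$ and

$$|x^*|\le D,\qquad |h^*|\le D,\qquad h\le h^*+D\ \text{ on }B.$$

No bound on its slope is assumed. Define

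$$(4)\qquad \psi_x(s)=s\{h(x/s)+S\},\qquad \tilde h(x)=\inf_{s\ge1}\psi_x(s)-S,\qquad V=\{\tilde h<h\}.$$

LEMMA 1. *Let $h$ be admissible.*

(i) *The function $\tilde h$ is convex and $2S$-Lipschitz, and $h^*\le\tilde h\le h$.*

(ii) *If $x\in V$, then $\tilde h(rx)\ge h^*+D^{88}/2$.*

(iii) *If $\tilde h(x)\le h^*+7L$, then $h(x/r)\le h^*+8L$.*

PROOF. The function $\psi_x(s)$ is jointly convex in $x$ and $s>0$, so $\tilde h$ is convex. The bounds $h^*\le\tilde h\le h$ follow from

$$(5)\qquad \psi_x(s)-S=h^*+s\{h(x/s)-h^*\}+(s-1)(S+h^*).$$

Taking $s=\max(1,|x|)$ gives $\tilde h(x)\le2D+2S|x|$. A convex function on $\mathbb R^d$ with this growth is $2S$-Lipschitz.

If $x\in V$, then $\psi_x(s)<\psi_x(1)$ for some $s>1$. By convexity the infimum in (4) is then also the infimum over all $s>0$. Since $\psi_{rx}(s)=r\psi_x(s/r)$, we get $\tilde h(rx)+S=r\{\tilde h(x)+S\}$. This gives (ii).

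For (iii), choose $s\ge1$ for which (5) is at most $h^*+7L+1/2$. Then $s\le r$ and $h(x/s)\le h^*+7L+1/2$. The point $x/r$ is a convex combination of $x/s$ and $0$ with weight at most $D^{-4}$ on $0$, and the claim follows. $\square$

**3. Localizing the minimum.** In this section an admissible $h$ is fixed. We show that approximately unbiased evaluations of $\tilde h$ suffice to locate its minimum.

3.1. *A Gaussian recursion.* Start from $\mu_0=0$ and $A_0=DI$. At step $t=0,\dots,N-1$ draw a standard normal vector $Z$ and put

$$X=\mu_t+A_tZ,\qquad W=ZZ^\top-I,\qquad \mathcal Z=\{|Z|^2\le dL\}.$$

On $\mathcal Z$ a feedback $Y$ with $|Y|\le\nu^2$ is obtained. Off $\mathcal Z$, which has probability at most $e^{-L/8}$, nothing is queried and $Y=0$. With $u=\eta Y$ and $M=\lambda uW/8$, set

$$(6)\qquad \mu_{t+1}=\mu_t-uA_tZ,\qquad A_{t+1}=A_t(I+M)^{-1/2}.$$

This is well defined because $|u|\le1/d$ and $\|M\|\le1/(8dL)$. Let $\mathcal J$ be the maximal ellipsoid in the Minkowski average $N^{-1}\sum_{t<N}(\mu_t+A_tB)$. The output is $\mathcal E'=\{x/r:x\in\mathcal J\}$.

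For the analysis write $E_t$ and $P_t$ for conditioning on the history before step $t$, and put

$$\varphi_t(z)=\tilde h(\mu_t+A_tz)-h^*,\qquad m_t=E_t\varphi_t(Z),\qquad v_t(y)=A_t^{-1}(y-\mu_t).$$

Let $\mathcal Y$ consist of $x^*$ and the $2d$ points $(1-1/D)x^*\pm e_i/D$. On $\mathcal Y$ we have $|y|\le D$ and $h(y)\le h^*+1$. Call $t$ *regular* if, for all $s\le t$,

$$(7)\qquad \max_{y\in\mathcal Y}|v_s(y)|\le\rho,\qquad \|A_s\|_F\le D^2,\qquad \sum_{i<s}m_i\le LN.$$

LEMMA 2. *At a regular time $t$, $\|A_t^{-1}\|\le D^{3/2}$, $|X|\le D^3$ on $\mathcal Z$, $\varphi_t$ is $D^{95}$-Lipschitz, and*

$$(8)\qquad P_t(X\in V,\ \mathcal Z)\le4D^{-88}m_t.$$

*Moreover, the sum of $m_t$ over all regular $t<N$ is at most $2LN$.*

PROOF. Subtracting opposite points of $\mathcal Y$ gives $|A_t^{-1}e_i|\le\rho D$, which proves the first bound. On $\mathcal Z$ we have $|X|\le D+D^2(\rho+\sqrt{dL})\le D^3$. The Lipschitz bound follows from Lemma 1(i). Since $\varphi_t(v_t(x^*))=0$, it implies $m_t\le D^{96}\le N$. Together with (7) this gives the last assertion.

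Write $rX=\mu_t+A_tZ'$, where $Z'=rZ+a$ and $a=D^{-4}A_t^{-1}\mu_t$. Then $|a|\le D^{-4}(\rho+D^{5/2})\le1/D$, and $|Z'|\le2D^{1/4}$ on $\mathcal Z$. On this ball the density of $Z'$ relative to that of $Z$ is at most $\exp(D^{-4}|z|^2+|a||z|)\le2$. By Lemma 1(ii) the left side of (8) is at most $2P_t\{\varphi_t(Z)\ge D^{88}/2\}$. Now apply Markov's inequality. $\square$

The feedback will be required to satisfy, at regular times,

$$(9)\qquad E_t\big[|E_t(Y\mid Z)-\tilde h(X)|;\mathcal Z\big]\le D^{-3}(1+m_t),$$

$$(10)\qquad E_t(Y^2\mid Z)\le2\nu^2\{1+w_t(Z)\},\quad\text{where }w_t\ge0,\ E_tw_t(Z)\le D^{-5}m_t.$$

PROPOSITION 2. *Suppose that* (9) *and* (10) *hold at regular times. Then $N$ is regular with probability at least $1-D^{-301}$. On that event $h\le h^*+8L$ on $\mathcal E'$, and $x^*\in D^{1/2}\mathcal E'$.*

The proof uses the following consequence of convexity. Put

$$a_v(Z)=2v^\top Z+\tfrac\lambda8v^\top Wv-6\operatorname{tr}W.$$

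LEMMA 3. *If $\varphi$ is convex and $D^{95}$-Lipschitz and $|v|\le\rho$, then*

$$E\varphi(Z)a_v(Z)\le2\{\varphi(v)-E\varphi(Z)\}+1.$$

PROOF. By mollification we may assume that $\varphi$ is smooth. Let $H(y,s)=E\nabla^2\varphi(y+sZ)$ and $H=H(0,1)$. Gaussian integration by parts gives $0\preceq H(y,s)\preceq D^{95}I$ for $s\ge1$. It also gives $H=E\varphi(Z)W$ and $g:=E\nabla\varphi(Z)=E\varphi(Z)Z$. Write $m=E\varphi(Z)$.

Let $0\le s\le1$. Where $\lambda v^\top z\ge-1$, the density of $N(s\lambda v,I)$ is at least one eighth of the standard normal density. Elsewhere, by (3), the standard normal density is at most $e^{-L/2}$ times that of $N(-L\lambda v,I)$. Hence $v^\top H(s\lambda v,1)v\ge(v^\top Hv-e^{-L/2}D^{96})/8$, and Taylor's formula gives

$$(11)\qquad E\varphi(Z+\lambda v)\ge m+\lambda g^\top v+\tfrac{\lambda^2}{16}(v^\top Hv-e^{-L/2}D^{96}).$$

Next let $1\le s\le1/(1-\lambda)$. For $|z|^2\le dL$ the density of $N(0,s^2I)$ is at most $e^{\lambda|z|^2}\le2$ times the standard one. Elsewhere it is at most $2^de^{-dL/4}\le e^{-L/8}$ times that of $N(0,4I)$. Thus $\operatorname{tr}H(0,s)\le2\operatorname{tr}H+e^{-L/8}D^{96}$. The derivative of $E\varphi(sZ)$ is $s\operatorname{tr}H(0,s)$, so

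$$(12)\qquad (1-\lambda)E\varphi\Big(\frac Z{1-\lambda}\Big)\le(1-\lambda)m+\lambda(3\operatorname{tr}H+2e^{-L/8}D^{96}).$$

By convexity the left side of (11) is at most the left side of (12) plus $\lambda\varphi(v)$. Rearrange and divide by $\lambda/2$. For large $C_0$ the two remainders total at most one. $\square$

PROOF OF PROPOSITION 2. Fix a regular time and drop its subscript from $m$ and $\varphi$. Suppose that $Ea(Z)=0$ and $|a(z)|\le D(1+|z|^2)$. Using (9) on $\mathcal Z$, and the Lipschitz bound with Cauchy–Schwarz off $\mathcal Z$, we obtain

$$(13)\qquad |E_tYa(Z)-E_t\varphi(Z)a(Z)|\le D^{-1}(1+m).$$

If $q\ge0$ and $q\le D^2$ on $\mathcal Z$, then (10) and $\eta\nu^2=1/d$ give

$$(14)\qquad E_tu^2q(Z)\le(2\eta/d)\{E_tq(Z)+D^{-3}m\}.$$

Fix $y\in\mathcal Y$ and define

$$\Psi_t=-2\log|\det A_t|,\qquad \Phi_t=|v_t(y)|^2-48\Psi_t/\lambda.$$

With $v=v_t(y)$, the update (6) gives $|v_{t+1}(y)|^2=(v+uZ)^\top(I+M)(v+uZ)$ and $\Psi_{t+1}-\Psi_t\ge\operatorname{tr}M-\|M\|_F^2$. Consequently

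$$\Phi_{t+1}-\Phi_t\le\zeta_t:=ua_v(Z)+u^2q(Z),$$

where $q(Z)=2|Z|^2+\lambda|v^\top Z|(1+|Z|^2)+\lambda\|W\|_F^2$.

Normal moments give $E_ta_v^2\le C\rho^2$ and $E_tq^2\le Cd^2$. On $\mathcal Z$ both $|a_v|$ and $q$ are at most $C\rho^2/L$. Since $\varphi(v)\le1$, Lemma 3, (13) and (14) yield

$$E_t\zeta_t\le\eta(C-m),\qquad |\zeta_t|\le C\rho^2/L,\qquad E_t\zeta_t^2\le C\eta(\rho^2+D^{-3}m).$$

Set $\zeta_t=0$ at times which are not regular. By (3) and Lemma 2 the conditional second moments sum to at most $C\rho^4/L$. Freedman's inequality shows that, outside an event of probability $e^{-cL}$,

$$(15)\qquad |v_t(y)|^2+\eta\sum_{s<t}m_s\le1+C\eta N+\frac{\rho^2}8+\frac{48}\lambda(\Psi_t-\Psi_0)$$

for every $t\le N$ such that $t-1$ is regular. For such $t$, Lemma 2 gives $\Psi_{t-1}\le3d\log D$. Also $\Psi_t-\Psi_{t-1}\le1$ and $\Psi_0=-2d\log D$. The last term of (15) is therefore at most $288\rho^2/C_0$, and the whole right side is at most $\rho^2/2$. As $\eta LN\ge\rho^2$, this gives the first and third conditions of (7) at time $t$.

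For the second condition let $Q=A_t^\top A_t/\|A_t\|_F^2$ at a regular time $t$. From $(I+M)^{-1}\preceq I-M+2M^2$,

$$\log\|A_{t+1}\|_F^2-\log\|A_t\|_F^2\le\zeta_t':=-\operatorname{tr}(QM)+2\operatorname{tr}(QM^2).$$

The matrix $E_t\varphi(Z)W$ is nonnegative definite, so (13) gives $-E_t\operatorname{tr}(QM)\le\lambda\eta D^{-1}(1+m)$. Since $EW^2=(d+1)I$, (14) gives $E_t\operatorname{tr}(QM^2)\le C\lambda^2\eta(1+D^{-3}m)$. Furthermore $|\zeta_t'|\le1/L$ and $(\zeta_t')^2\le C\operatorname{tr}(QM^2)$.

Over regular times the conditional means of $\zeta_t'$ thus have partial sums at most one, and the conditional second moments sum to at most $C/L^2$. Outside an event of probability $e^{-cL}$, Freedman's inequality gives $\|A_t\|_F^2\le e^2dD^2\le D^4$ whenever $t-1$ is regular. Time $0$ is regular. By induction $N$ is regular, except with probability $(2d+2)e^{-cL}\le D^{-301}$.

Suppose now that $N$ is regular. If $|z|\le1$, then $\varphi_t\ge\varphi_t(z)$ on a half-space containing $z$. Such a half-space has normal probability greater than $1/7$, so $\varphi_t(z)\le7m_t$. By convexity $\tilde h\le h^*+7L$ on the Minkowski average, and Lemma 1(iii) gives the bound on $\mathcal E'$.

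Finally $|v_t(rx^*)|\le\rho+D^{3/2}D^{-3}\le2\rho$ for every $t$. Hence $rx^*\in2\rho\sqrt d\,\mathcal J$ by John's theorem, and $2\rho\sqrt d\le D^{1/2}$. $\square$

3.2. *Short horizons.* A single run of the recursion suffices when $T$ is polynomial in $d$.

PROPOSITION 3. $R_T^*(K)\le C'd^{3/2}\log^2(2dT)\sqrt T$.

PROOF. Take $D=\max(D_*,T)$, $\varepsilon=d^{3/2}L/\sqrt T$ and $\sigma=1/\varepsilon$. If $\sigma<L$, the trivial bound $T$ suffices. We may therefore assume $L\le\sigma\le D$. Choose coordinates in which $B$ is the maximal ellipsoid in $K$. Let $h=f/\varepsilon$ on $K$ and $h=\infty$ elsewhere. This function is admissible. Put $p=\sigma^2/\nu^2\le1$.

On $\mathcal Z$ the feedback is defined as follows. If $X\in K$, query it with probability $p$, truncate the observation to $[-\sigma,\sigma]$, and multiply it by $\sigma/p$ to obtain $Y$. If no query is made, put $Y=0$. If $X\notin K$, put $Y=S(\pi-1)$, where $\pi=\min\{s\ge1:X/s\in K\}$, and truncate at $\nu^2$.

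Consider a regular time. For $X\in K$ the conditional mean of $Y$ is within $C\sigma e^{-(\sigma-1)^2/2}\le D^{-4}$ of $h(X)$, and its second moment is at most $2\nu^2$. Also $0\le h-\tilde h\le D\mathbf 1_V$ on $K$. A point $X\notin K$ lies in $V$ and has $\pi\le D^3$, so $Y\le D^{95}$ and $0\le\tilde h(X)-Y\le\pi\sigma\le D^4$. Thus (8) implies (9) and (10), with $w_t=D^{70}\mathbf 1\{X\in V,\mathcal Z\}$.

By (8) the expected regret of a regular step is at most $2p\varepsilon m_t$. These steps contribute at most $4p\varepsilon LN\le8d^3L^3/\varepsilon$ in all. Stop if $T$ queries have been used, which can only reduce the regret. Otherwise spend the remaining queries at the center of $\mathcal E'$, or anywhere in $K$ if the center is outside $K$. By Proposition 2 the total regret is at most $8d^3L^3/\varepsilon+8L\varepsilon T+TD^{-301}$. $\square$

**4. A confidence bound tuned to one subclass.** For long horizons $D$ must be kept much smaller than $T$. This requires preliminary information about $f$, together with protection in case that information is wrong.

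A *stage* has parameters $D\ge D_*$ and $0<\varepsilon\le1$. Its input is an ellipsoid $\mathcal E$ and a number $b\in[0,1]$. Let $\mathcal F(\mathcal E,b)$ be the set of $f\in\mathcal F$ for which

$$(16)\qquad \mathcal E\subset K,\quad f\le f^*+D\varepsilon\text{ on }\mathcal E,\quad D\mathcal E\text{ contains a minimizer},\quad |b-f^*|\le D\varepsilon.$$

Choose coordinates in which $\mathcal E=B$. Put $h=(f-b)/\varepsilon$ on $K$ and $h=\infty$ elsewhere. Under (16) this function is admissible. Set

$$\sigma=\max(1/\varepsilon,D^{75}),\qquad p=\sigma^2/\nu^2,\qquad n=d^3L^2\sigma^2.$$

Observations are rescaled to $(y-b)/\varepsilon$. Their noise is then sub-Gaussian with parameter $\sigma$, and $h\le\sigma$ on $K$.

4.1. *One-sided probes.* A *probe* at $x$ has a cap $\kappa>0$ and an integer length $k\ge\sigma^2/\kappa^2$. If $x\notin K$, it returns $\infty$ without a query. Otherwise it queries $x$ up to $k$ times. It stops and returns $\infty$ as soon as the sum of the rescaled observations exceeds $k\kappa$. If this never happens, it returns their mean.

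Call the probe *$a$-accurate* if all its partial noise sums are at most $ka$ in absolute value. By the exponential maximal inequality this fails with probability at most $2\exp(-ka^2/2\sigma^2)$. A finite answer of an $a$-accurate probe is within $a$ of $h(x)$. Its answer is finite whenever $h(x)_+\le\kappa-a$.

LEMMA 4. *For every $f\in\mathcal F$ and $x\in K$, the number $\tau$ of queries in a probe satisfies $h(x)_+E\tau\le7k\kappa$.*

PROOF. This is clear if $h=h(x)\le2\kappa$. Otherwise $P(\tau>i)\le\exp(-ih^2/8\sigma^2)$ for $i\ge2k\kappa/h$. Summing over $i$ gives $hE\tau\le2k\kappa+h+8\sigma^2/h$. Now use $h\le\sigma\le k\kappa$ and $8\sigma^2/h\le4k\kappa$. $\square$

4.2. *Construction of a stage.* Run the recursion (6) with the following feedback on $\mathcal Z$.

1. Probe $X$ with length $\lceil p\rceil$ and cap $D^{84}$. If the answer is finite, let $Y$ be that answer.
2. Otherwise, for each $s=1+iD^{-12}\le D^4$, $i=0,1,\dots$, probe $X/s$ with length $\lceil\sigma^2D^{-150}\rceil$ and cap $D^{97}$. Call the answer $\hat h_s$, and let $Y=\min_s s(\hat h_s+S)-S$.
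3. In either case truncate $Y$ to $[-D^{97},D^{97}]$.

After step $N-1$, probe the center $\bar x$ of $\mathcal E'$ with length $\lceil L\sigma^2\rceil$ and cap $2D$. If the answer is $\hat h$, put $U=b+\varepsilon(\hat h+1)$. We read $(f(\bar x)-U)_+$ as zero when $U=\infty$.

The first part of the next result holds over all of $\mathcal F$. The second shows that the stage is efficient on the subclass. Sums are over the queries of the stage.

PROPOSITION 4. (i) *For every input and every $f\in\mathcal F$, the stage makes at most $8n$ queries, and*

$$(17)\qquad E\sum(f(x_t)-b)_+\le Cn\varepsilon D^{84},\qquad E(f(\bar x)-U)_+\le\varepsilon D^{-300}.$$

(ii) *If $f\in\mathcal F(\mathcal E,b)$, then $E\sum(f(x_t)-f^*)\le CnL\varepsilon$. Moreover, with probability at least $1-D^{-300}$,*

$$(18)\qquad\begin{gathered}\mathcal E'\subset K,\qquad f\le f^*+8L\varepsilon\text{ on }\mathcal E',\\ D^{1/2}\mathcal E'\text{ contains a minimizer},\qquad f^*\le U\le f^*+10L\varepsilon.\end{gathered}$$

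PROOF. The grid in item 2 has at most $D^{16}$ points, so a step makes at most $3p$ queries. By Lemma 4 the expected sum of $h_+$ over these queries is at most $CpD^{84}$, whatever the past and $X$. Since $pN\le2n$, this proves the bound on the number of queries and the first part of (17), the last probe included.

If $U$ is finite, then $(f(\bar x)-U)/\varepsilon=h(\bar x)-\hat h-1$. The second expectation in (17) is therefore at most $\varepsilon\int_1^\infty2e^{-La^2/2}\,da\le\varepsilon D^{-300}$.

Now assume (16). We verify (9) and (10) at a regular time, working on $\mathcal Z$. Call $X$ *exceptional* if $X\in V$ or $\tilde h(X)>D^{84}/2$. By (8) and Markov's inequality,

$$(19)\qquad P_t(X\text{ exceptional},\ \mathcal Z)\le4D^{-84}m_t.$$

Let $G$ be the event that the probe in item 1 is $D^{61}$-accurate and that any probes in item 2 are $D^{76}$-accurate. Given $X$, it fails with probability at most $4D^{16}e^{-D^2/2}$.

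Suppose first that $X$ is not exceptional, so that $h(X)=\tilde h(X)\le D^{84}/2$. Let $\bar Y$ equal $h(X)$ plus the stopped noise sum of the first probe divided by $\lceil p\rceil$. By optional stopping $\bar Y$ has conditional mean $h(X)$ and variance at most $\nu^2$. On $G$ we have $Y=\bar Y$. Cauchy–Schwarz shows that the conditional bias of $Y$ is at most $e^{-D}$. Its conditional second moment is at most

$$h(X)^2+\nu^2+1\le2\nu^2+2D^{84}\varphi_t(Z).$$

Suppose next that $X$ is exceptional and $G$ occurs. If the first answer is finite, then $h(X)\le D^{84}+D^{61}$, and hence

$$|Y-\tilde h(X)|\le D^{61}+2D^{84}\mathbf 1_V(X).$$

If it is infinite, item 2 is used. Since $|X|\le D^3$, we have $\psi_X(D^3)\le D^3(S+2D)$, whereas $\psi_X(s)\ge s(S-D)$. The infimum in (4) may thus be restricted to $s\le2D^3$. Convexity and $h(0)\le2D$ give

$$\psi_X(s')\le\psi_X(s)+2S(s'-s),\qquad s'\ge s.$$

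Some grid point therefore comes within $2D^{80}$ of the infimum. At that point $h(X/s)\le3D^{95}$, so its probe has a finite answer. Every finite answer determines $\psi_X(s)$ to within $D^{80}$. It follows that $|Y-\tilde h(X)|\le3D^{80}$.

Allowing for the failure of $G$, the conditional bias at an exceptional point is at most $4D^{80}+2D^{84}\mathbf 1_V(X)$. Now (8) and (19) give (9). They also give (10), with

$$w_t=\nu^{-2}\big(D^{84}\varphi_t(Z)+D^{194}\mathbf 1\{X\text{ exceptional},\ \mathcal Z\}\big).$$

Proposition 2 now yields the statements about $\mathcal E'$ in (18). When they hold, $h(\bar x)\le D+8L\le2D-1$. The statement about $U$ then holds if the last probe is $1$-accurate, which fails with probability at most $2e^{-L/2}$.

It remains to bound the regret. At a nonexceptional point the first probe costs at most $2p\varepsilon\varphi_t(Z)$, and item 2 is reached with probability at most $2e^{-D^2/2}$. Since $|h^*|\le D$, the expected cost of a step, or of its second item alone, never exceeds $Cp\varepsilon D^{84}$. By (19) a regular step therefore costs at most $Cp\varepsilon(1+m_t)$ in expectation. By Lemma 2 the regular steps contribute at most $CnL\varepsilon$.

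If $N$ is regular, the last probe costs at most $8L\varepsilon$ per query. Queries made after regularity has failed contribute at most $D^{-301}\cdot Cn\varepsilon D^{84}$. This completes the proof. $\square$

**5. Combining the confidence bounds.** We now run stages of rapidly increasing accuracy and select the point with the smallest upper confidence bound. The early stages are cheap and can be given large values of $D$. The last stage uses $D=D_*$, which does not depend on $T$.

PROOF OF THEOREM 1. Only the last inequality in (2) remains. Put

$$D_0=D_*,\qquad L_0=C_0\log D_0,\qquad \varepsilon_0=5d^{3/2}L_0/\sqrt T.$$

If $\varepsilon_0>D_0^{-1200}$, then $\log T\le C'\log(2d)$ and Proposition 3 gives the result. Assume henceforth that $\varepsilon_0\le D_0^{-1200}$. Define

$$D_{j+1}=D_j^{401/400},\qquad \varepsilon_j=\varepsilon_0(D_j/D_0)^{200},$$

so that $\varepsilon_{j+1}=D_j^{1/2}\varepsilon_j$. Let $J$ be the first index with $D_J\varepsilon_J\ge1$. Then $\varepsilon_J\le1$. A subscript $j$ will mark the quantities of the stage with parameters $(D_j,\varepsilon_j)$.

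The stages are run in the order $J,J-1,\dots,0$. Let $\mathcal E_J$ be the maximal ellipsoid in $K$, let $\bar x_{J+1}$ be its center, and set $U_{J+1}=1$. Stage $j$ receives $\mathcal E_j$ and

$$b_j=\Big(\min_{i>j}U_i\Big)_+.$$

It returns $\bar x_j$, $U_j$ and the next ellipsoid $\mathcal E_{j-1}=\mathcal E_j'$. All queries left after stage $0$ are made at $\bar x_{\hat j}$, where

$$\hat j=\mathop{\rm arg\,min}_{0\le j\le J+1}U_j.$$

This point lies in $K$ because $U_{\hat j}$ is finite.

First consider the number of queries. The ratio $\gamma_j=\varepsilon_j/\varepsilon_0$ satisfies $2^{8j}\le\gamma_j\le1/\varepsilon_0$. Hence

$$D_j^{150}=D_0^{150}\gamma_j^{3/4}\le\varepsilon_0^{-1/8}\gamma_j^{3/4}\le\varepsilon_0^{-1}\gamma_j^{-1/8}.$$

It follows that $\sigma_j^2\varepsilon_j\le2^{-j}/\varepsilon_0$ and $\sigma_j^2\le2^{-j}/\varepsilon_0^2$. Since $L_j=(401/400)^jL_0$,

$$(20)\qquad \sum_j8n_j\le25d^3L_0^2/\varepsilon_0^2=T,\qquad \sum_jn_jL_j\varepsilon_j\le TL_0\varepsilon_0.$$

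In particular the stages fit within the horizon. We also have

$$(21)\qquad \sum_jD_j^{-300}D_j^{84}\varepsilon_j\le\varepsilon_0\sum_jD_j^{-16}\le C\varepsilon_0.$$

Say that a stage succeeds if (18) holds, and let $G_j$ be the event that all stages run before stage $j$ succeed. On $G_j$ the input of stage $j$ satisfies (16). For $j=J$ this follows from John's theorem and $D_J\varepsilon_J\ge1$. For $j<J$ it follows from (18), because

$$D_{j+1}^{1/2}\le D_j,\qquad 10L_{j+1}\varepsilon_{j+1}\le D_j\varepsilon_j.$$

Let $F_j$ be the event that stage $j$ is the first to fail. Proposition 4(ii) gives $P(F_j)\le D_j^{-300}$. We bound three contributions to the regret.

The stages up to and including the first failure have inputs satisfying (16). By Proposition 4(ii) and (20) they contribute at most $CTL_0\varepsilon_0$.

On $F_j$ each later stage $i<j$ has $b_i\le b_j\le f^*+D_j\varepsilon_j$. By Proposition 4(i), the conditional expected regret of all these stages is at most

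$$TD_j\varepsilon_j+C\sum_{i<j}n_i\varepsilon_iD_i^{84}\le CT\varepsilon_jD_j^{84}.$$

By (21) the stages following a failure thus contribute at most $CT\varepsilon_0$.

Finally, the selected point satisfies

$$f(\bar x_{\hat j})-f^*\le\Big(\min_jU_j-f^*\Big)_++\sum_{j=0}^J(f(\bar x_j)-U_j)_+.$$

The first term is at most $10L_0\varepsilon_0$ if every stage succeeds, and at most $D_j\varepsilon_j$ on $F_j$. The sum has expectation at most $\sum_j\varepsilon_jD_j^{-300}$ by (17). Using (21) again, $Ef(\bar x_{\hat j})-f^*\le CL_0\varepsilon_0$, and at most $T$ queries are made at this point.

The regret is therefore at most $CTL_0\varepsilon_0\le C'd^{3/2}\log^2(2d)\sqrt T$. $\square$

REMARK. The procedure also gives a confidence interval for the minimum value. Given $0<\alpha<1$, take $D_0=\max(D_*,1/\alpha)$ and suppose that $T$ is large enough for $\varepsilon_0\le D_0^{-1200}$. All stages then succeed with probability at least $1-\alpha$. Thus $[U_0-10L_0\varepsilon_0,U_0]$ covers $f^*$ with probability at least $1-\alpha$ for every $f\in\mathcal F$. Its length is at most $C'd^{3/2}\log^2(2d/\alpha)/\sqrt T$.
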